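% Claude. Autonomous unpublished manuscript
\magnification=1200
\input amstex
\documentstyle{amsppt}
\def\bC{\Bbb C}
\def\bR{\Bbb R}
\def\fp{\frak p_*}
\def\ad{\operatorname{ad}}
\def\sh{\operatorname{sh}}
\def\ch{\operatorname{ch}}
\topmatter
\title Fields of quantum Hilbert spaces and the heat equation
\endtitle
\abstract
We give a short proof of a theorem of Lempert and Sz\H{o}ke: among compact,
simply connected symmetric spaces of rank 1, the half-form corrected field of
quantum Hilbert spaces is projectively flat only for the 3-sphere, and there it
is flat. The Euclidean heat equation and a sign argument show that projective
flatness forces a single explicit function to be constant. This can only happen
in dimension 3.
\endabstract
\endtopmatter
\document

\subhead 1. Introduction
\endsubhead

Consider a free particle moving on a compact Riemannian manifold $M$. Its phase
space $N\approx T^*M$ consists of the parametrized geodesics $\bR\to M$, and
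carries a canonical symplectic form $\omega$. Geometric quantization attaches a
Hilbert space to this system once a K\"ahler structure with K\"ahler form
$\omega$ is chosen on $N$. One takes a Hermitian holomorphic line bundle
$E\to N$ of curvature $-i\omega$, twists it by a square root $\kappa$ of the
canonical bundle (the half-form correction), and forms the space of square
integrable holomorphic sections of $E\otimes\kappa$. The question is how the
result depends on the choice made.

Let $M$ be a compact, simply connected symmetric space. The adapted complex
structure of [GS, L-Sz1] then exists on all of $N$, and belongs to a family of
K\"ahler structures indexed by the upper half plane $S$, see [L-Sz2]. The
resulting Hilbert spaces are the fibers of a map $H^{corr}\to S$. Developing an
idea of [ADW, Hi], Lempert and Sz\H{o}ke [L-Sz3] make $H^{corr}$ an analytic
field of Hilbert spaces. In particular it has a connection, with curvature $R$.
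The field is called flat if $R=0$, and projectively flat if $R$ acts as
multiplication by a scalar 2-form. In the first case parallel transport
identifies the fibers canonically, in the second it identifies their
projectivizations.

Our purpose is to give a simple proof of the main result of [L-Sz4].

\proclaim{Theorem 1.1} Suppose $M$ is a compact, simply connected Riemannian
symmetric space of rank 1. If $M$ is a round $3$-sphere, then $H^{corr}\to S$ is
flat. For all other $M$ this field fails to be projectively flat.
\endproclaim

Spheres and group manifolds had been treated in [L-Sz3, Theorems 12.1.1 and
11.3.1]. The proof in [L-Sz4] writes the spherical functions of $M$ as
hypergeometric polynomials, and finds the asymptotics of certain integrals both
as $\operatorname{Im}s\to0$ and as $\operatorname{Im}s\to\infty$, $s\in S$.
Matching the two gives an identity for the gamma function, which is analyzed by
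a rationality argument and the classification of rank-1 spaces. Sz\H{o}ke [Sz]
extended this scheme to higher rank, using Harish-Chandra's $\bold c$-function.

We start from the same integrals, which were introduced in [L-Sz3], but need
neither their asymptotics, nor hypergeometric functions, nor the classification.
No result of [L-Sz4] or [Sz] is used. In Sect.~2 we differentiate the integrals
by means of the heat equation, and this brings in an explicit function $V$. In
Sect.~3 we show that projective flatness makes $V$ constant; any one nontrivial
spherical function suffices for this. Both halves of the theorem are then read
off from $V$ in Sect.~4.

The tools are classical. The function $V$ is the potential that appears when the
radial Laplacian is conjugated by the square root of the Jacobian of the
exponential map, see [He2, Ch.~II, Sect.~3] and [M, Sect.~7]. For compact groups
the link between half-forms and the heat equation is due to Hall [Ha]. The
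symmetrization in Sect.~3 is borrowed from the usual proof of Chebyshev's
inequality for monotone functions [HLP, Sect.~2.17].

\subhead 2. Curvature and the heat equation
\endsubhead

Let $M$ be as in Theorem 1.1 and $m=\dim M\ge2$. Write $M=U/K$, where $U$ is the
connected isometry group and $K$ the stabilizer of a point $o$. Let
$\frak u=\frak k+\fp$ be the Cartan decomposition, and identify $\fp$ with the
Euclidean space $T_oM=\bR^m$.

Throughout, $\chi$ denotes the character of an irreducible unitary
representation $\delta$ of $U$ that has a $K$-fixed unit vector $v$. Its
spherical function is
$$
f_\chi(g)=\int_K\chi(kg^{-1})\,dk=\langle\delta(g^{-1})v,v\rangle,
$$
extended holomorphically to the complexification of $U$. It descends to a
$K$-invariant eigenfunction of the Laplacian of $M$ [He2, Ch.~IV, Theorem 4.2].
We write $-\lambda_\chi$ for the eigenvalue; $\lambda_\chi>0$ unless $\chi$ is
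trivial. Nontrivial $\chi$ exist by the Peter--Weyl theorem.

All we need to know about $H^{corr}$ is the following description of its
curvature, which holds in any rank. It is contained in [L-Sz3, Theorem 9.2.1,
Lemma 11.2.1 and Sect.~12.1].

\proclaim{Theorem 2.1} For $s\in S$ and $\tau=\operatorname{Im}s$ put
$$
p_\chi=\frac{c_\chi}{\tau^{m/2}}\int_{\fp}e^{-|\zeta|^2/\tau}
f_\chi(\exp 2i\zeta)\sqrt{\eta(\zeta)}\,d\zeta,\qquad
\eta(\zeta)=\det\left(\left.\frac{\sin2\ad\zeta}{\ad\zeta}
\right|_{\bC\otimes\fp}\right),
$$
with positive constants $c_\chi$. The field $H^{corr}$ is flat iff
$\bar\partial\partial\log p_\chi=0$ for all $\chi$. It is projectively flat iff
$\bar\partial\partial\log p_\chi$ is the same for all $\chi$.
\endproclaim

The values of the $c_\chi$ are clearly immaterial. We regard $p_\chi$ as a
function of $\tau>0$, so that
$\bar\partial\partial\log p_\chi=\frac14(\log p_\chi)''\,d\bar s\wedge ds$.

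Fix a unit vector $X\in\fp$. Since the rank is 1, $K$ is transitive on the unit
sphere of $\fp$, and the Jacobi operator $-(\ad X)^2|_{\fp}$ has eigenvalues
$0,a_1^2,\dots,a_{m-1}^2$ with all $a_j>0$ (see [He1, Ch.~IV, V]). Put
$$
h(t)=\prod_{j=1}^{m-1}\left(\frac{\sh a_jt}{a_jt}\right)^{1/2},\qquad
A(t)=\frac12\sum_{j=1}^{m-1}a_j\coth a_jt,\qquad
\varphi_\chi(t)=f_\chi(\exp itX).
$$
Thus $h$ is even, positive and real analytic on $\bR$, $h(0)=1$, and
$$
\frac{h'}h=A-\frac{m-1}{2t}.\tag2-1
$$

\proclaim{Proposition 2.2} The function $\varphi_\chi$ is a finite convex
combination of functions $\ch\mu t$, $\mu\in\bR$, and for $t>0$
$$
\varphi_\chi''+2A\varphi_\chi'=\lambda_\chi\varphi_\chi.\tag2-2
$$
If $\chi$ is nontrivial, $\varphi_\chi$ is strictly increasing on $[0,\infty)$.
\endproclaim

\demo{Proof} Diagonalizing the skew-Hermitian operator $d\delta(X)$, we see that
$F(t)=f_\chi(\exp tX)$ is a convex combination of exponentials $e^{i\mu t}$,
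$\mu\in\bR$. As $-X$ is in the $K$-orbit of $X$, the function $F$ is even. This
gives the first claim, since $\varphi_\chi(t)=F(it)$.

By the Jacobi equation, the volume density of $M$ in geodesic polar coordinates
is proportional to $\prod\sin a_jt$. Hence for small $t>0$ the eigenvalue
equation of $f_\chi$ reads
$$
F''+\Big(\sum a_j\cot a_jt\Big)F'=-\lambda_\chi F,
$$
and (2-2) follows by analytic continuation. If $\lambda_\chi>0$, then (2-2) shows
that $\varphi_\chi\not\equiv1$. So some $\ch\mu t$ with $\mu\ne0$ occurs in it,
and the last claim follows.
\qed
\enddemo

We view even analytic functions of $t$ as radial functions on $\bR^m$, by setting
$t=|x|$. On these the Euclidean Laplacian is
$\Delta=\partial_t^2+(m-1)t^{-1}\partial_t$. Invariance under $K$ gives
$f_\chi(\exp ix)=\varphi_\chi(x)$, and the eigenvalues listed above give
$\eta(x/2)=2^mh(x)^2$. Substitute $\zeta=x/2$ in Theorem 2.1. With a suitable
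choice of $c_\chi$ we obtain
$$
p_\chi(\tau)=\int_{\bR^m}G_\tau\,h\varphi_\chi\,dx,\qquad
G_\tau(x)=(4\pi\tau)^{-m/2}e^{-|x|^2/(4\tau)}.\tag2-3
$$
Here $G_\tau$ is the heat kernel, $\partial_\tau G_\tau=\Delta G_\tau$.

Now define
$$
V=\frac{\Delta h}h,
$$
an even, real analytic function of $t\in\bR$. By (2-1)
$$
V=\Big(\frac{h'}h\Big)'+\Big(\frac{h'}h\Big)^2+\frac{m-1}t\,\frac{h'}h
=A'+A^2-\frac{(m-1)(m-3)}{4t^2}.\tag2-4
$$
As $t\to\infty$, the function $A'+A^2$ converges exponentially fast to a
constant. In particular $V$ is bounded.

\proclaim{Proposition 2.3} For every $\chi$ and $\tau>0$
$$
p_\chi'(\tau)=\int_{\bR^m}G_\tau\,(\lambda_\chi+V)\,h\varphi_\chi\,dx.\tag2-5
$$
\endproclaim

\demo{Proof} By (2-1) and (2-2)
$$
\Delta(h\varphi_\chi)=\varphi_\chi\Delta h+
h\left(\varphi_\chi''+\Big(\frac{m-1}t+\frac{2h'}h\Big)\varphi_\chi'\right)
=(V+\lambda_\chi)\,h\varphi_\chi.
$$
Since $h'/h$ and $V$ are bounded, $h\varphi_\chi$, its gradient and its Laplacian
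grow at most exponentially. So we may differentiate (2-3) under the integral
sign and integrate by parts, to get
$p_\chi'=\int(\Delta G_\tau)\,h\varphi_\chi=\int G_\tau\,\Delta(h\varphi_\chi)$.
\qed
\enddemo

\subhead 3. Gaussian integrals and spherical means
\endsubhead

\proclaim{Proposition 3.1} Let $g$ be a continuous function on $\bR^{2m}$ of at
most exponential growth. Suppose $\int e^{-|z|^2/(4\tau)}g(z)\,dz=0$ for all
$\tau>0$. Then $g$ has mean zero on every sphere centered at $0$, and $g(0)=0$.
\endproclaim

\demo{Proof} Let $\bar g(r)$ be the mean over $|z|=r$. In polar coordinates, with
$\xi=r^2$, the assumption becomes
$$
\int_0^\infty e^{-\xi/(4\tau)}\,\xi^{m-1}\,\bar g(\sqrt\xi)\,d\xi=0,
\qquad\tau>0.
$$
A continuous function whose Laplace transform vanishes identically is zero
[W, Ch.~II]. Hence $\bar g(r)=0$ for $r>0$, and $g(0)=0$ by continuity.
\qed
\enddemo

Denote by $p_0$ the function $p_\chi$ of the trivial character, for which
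$\varphi_\chi=1$ and $\lambda_\chi=0$.

\proclaim{Theorem 3.2} If $(\log p_\chi)''\equiv(\log p_0)''$ for one nontrivial
$\chi$, then $V$ is constant.
\endproclaim

\demo{Proof} By assumption $(\log p_\chi)'-(\log p_0)'$ is a constant $b$, that
is,
$$
p_\chi'p_0-p_\chi p_0'-b\,p_\chi p_0=0.
$$
Use (2-3) and (2-5) to write each product as a double integral, with variable $x$
for the first factor and $y$ for the second. We get
$\iint G_\tau(x)G_\tau(y)\,g(x,y)\,dx\,dy=0$ for all $\tau>0$, where
$$
g(x,y)=h(x)h(y)\varphi_\chi(x)\big(\lambda_\chi-b+V(x)-V(y)\big).
$$
The product $G_\tau(x)G_\tau(y)$ is the heat kernel of $\bR^{2m}$, so
Proposition 3.1 applies. First, it gives $\lambda_\chi-b=g(0,0)=0$. Second, it
shows that
$$
g(x,y)+g(y,x)=h(x)h(y)\big(\varphi_\chi(x)-\varphi_\chi(y)\big)
\big(V(x)-V(y)\big)\tag3-1
$$
has mean zero on each sphere $|x|^2+|y|^2=r^2$.

Suppose $V$ is not constant. Being real analytic, it is then strictly monotone
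on some interval $[0,r]$, $r>0$. So is $\varphi_\chi$, by Proposition 2.2.
Therefore (3-1) does not change sign on the sphere of radius $r$, and vanishes
there only when $|x|=|y|$. Its mean cannot be zero, a contradiction.
\qed
\enddemo

\subhead 4. Proof of Theorem 1.1
\endsubhead

Suppose $H^{corr}$ is projectively flat. By Theorems 2.1 and 3.2, $V$ is
constant. Then (2-4) shows that $(m-1)(m-3)/t^2$ converges exponentially fast as
$t\to\infty$. As $m\ge2$, this forces $m=3$. Since $K$ is transitive on the lines
in $T_oM$, it is also transitive on their orthogonal complements, that is, on all
2-planes. Thus $M$ has constant positive curvature, and being simply connected,
it is a round 3-sphere.

Conversely, let $M$ be a round 3-sphere, of curvature $a^2$. Then
$h(t)=(\sh at)/(at)$ and $\Delta h=(th)''/t=a^2h$, so that $V\equiv a^2$. By (2-3)
and (2-5), $p_\chi'=(\lambda_\chi+a^2)p_\chi$. Hence $(\log p_\chi)''=0$ for every
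$\chi$, and $H^{corr}$ is flat by Theorem 2.1.\qed

\Refs
\widestnumber\key{L-Sz4}

\ref\key ADW\by S. Axelrod, S. Della Pietra, E. Witten
\paper Geometric quantization of Chern--Simons gauge theory
\jour J. Differential Geom.\vol33\yr1991\pages787--902\endref

\ref\key GS\by V. Guillemin, M. Stenzel
\paper Grauert tubes and the homogeneous Monge--Amp\`ere equation
\jour J. Differential Geom.\vol34\yr1991\pages561--570\endref

\ref\key Ha\by B. C. Hall
\paper Geometric quantization and the generalized Segal--Bargmann transform for
Lie groups of compact type
\jour Comm. Math. Phys.\vol226\yr2002\pages233--268\endref

\ref\key HLP\by G. H. Hardy, J. E. Littlewood, G. P\'olya
\book Inequalities\bookinfo 2nd ed.\publ Cambridge Univ. Press\yr1952\endref

\ref\key He1\by S. Helgason
\book Differential geometry, Lie groups, and symmetric spaces
\publ Academic Press\yr1978\endref

\ref\key He2\by S. Helgason
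\book Groups and geometric analysis\publ Academic Press\yr1984\endref

\ref\key Hi\by N. Hitchin
\paper Flat connections and geometric quantization
\jour Comm. Math. Phys.\vol131\yr1990\pages347--380\endref

\ref\key L-Sz1\by L. Lempert, R. Sz\H{o}ke
\paper Global solutions of the homogeneous complex Monge--Amp\`ere equation and
complex structures on the tangent bundle of Riemannian manifolds
\jour Math. Ann.\vol290\yr1991\pages689--712\endref

\ref\key L-Sz2\by L. Lempert, R. Sz\H{o}ke
\paper A new look at adapted complex structures
\jour Bull. Lond. Math. Soc.\vol44\yr2012\pages367--374\endref

\ref\key L-Sz3\by L. Lempert, R. Sz\H{o}ke
\paper Direct images, fields of Hilbert spaces, and geometric quantization
\jour Comm. Math. Phys.\vol327\yr2014\pages49--99
\finalinfo arXiv:1004.4863\endref

\ref\key L-Sz4\by L. Lempert, R. Sz\H{o}ke
\paper Curvature of fields of quantum Hilbert spaces
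\jour arXiv:1204.0963\yr2012\endref

\ref\key M\by D. G. Maher
\paper Wrapping Brownian motion and heat kernels II: symmetric spaces
\jour arXiv:1005.4747\yr2010\endref

\ref\key Sz\by R. Sz\H{o}ke
\paper Quantization of compact Riemannian symmetric spaces
\jour arXiv:1609.03794\yr2016\endref

\ref\key W\by D. V. Widder
\book The Laplace transform\publ Princeton Univ. Press\yr1941\endref

\endRefs
\enddocument
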